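\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\iR}{\mathbb{R}}
\newcommand{\iN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
{\bf\Large The energy method for time-fractional systems in $\iR^d$:\\ optimal decay and supercritical regularity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}
\begin{abstract}
We develop energy methods for time-fractional equations of order $\alpha\in(0,1)$ that have no maximum principle. For parabolic systems in $\iR^d$ with measurable coefficients we prove that the optimal exponent of $L_2$-decay is $\min\{\alpha d/4,\alpha/2,1-\alpha\}$, for every $d$ and $\alpha$. Thus the critical dimension for systems is two, and there is also a {\em critical order}. We then show that memory destroys a definite part of the energy that is carried to high frequencies. As a result, the time-fractional Navier--Stokes equations have global smooth solutions for all smooth data even if the dissipation is weaker than Lions' critical one by a factor $\exp(\delta(\log|\xi|)^{1/3})$. The criteria of Tao and of Barbato, Morandin and Romito for $\alpha=1$ allow only a logarithmic factor.
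\end{abstract}

\section{Introduction and main results}
Let $\alpha\in(0,1)$. This paper is concerned with the linear system
\begin{equation} \label{sys}
\partial_t^\alpha(u-u_0)-\Div\big(A(t,x)\nabla u\big)=0,\quad t>0,\,x\in\iR^d,
\end{equation}
for an $\iR^N$-valued function $u$, and with the generalized Navier--Stokes equations
\begin{equation} \label{NS}
\partial_t^\alpha(u-u_0)+u\cdot\nabla u+\nabla p+Lu=0,\quad \Div u=0,\quad t>0,\,x\in\iR^d.
\end{equation}
Here $\partial_t^\alpha v=\partial_t(g_{1-\alpha}\ast v)$, where $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ and $\ast$ is the convolution in time on $\iR_+$. The operator $L$ is a Fourier multiplier with symbol $m(\xi)\ge0$. The only assumption on the coefficients in (\ref{sys}) is
\begin{itemize}
\item[{\bf ($\mathcal{H}$)}] $A\in L_\infty((0,T)\times\iR^d;\mathcal{B}(\iR^{N\times d}))$ for each $T>0$, and $(A(t,x)\zeta|\zeta)\ge\nu|\zeta|^2$ for some $\nu>0$, a.a.\ $(t,x)$ and all $\zeta\in\iR^{N\times d}$.
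\end{itemize}
Neither problem has a maximum principle or an $L_1$-bound. We ask how much follows from the energy inequality alone. It turns out that much more follows for $\alpha<1$ than is known for $\alpha=1$.

\smallbreak
{\bf Known decay results.} Let $N=1$ and $u_0\in L_1\cap L_2$. Kemppainen, Siljander, Vergara and Zacher \cite{KSVZ} showed that for the Laplacian $|u(t)|_2$ decays like $t^{-\min\{\alpha d/4,\alpha\}}$ if $d\ne4$. For measurable coefficients their energy method gives
\begin{equation} \label{old}
|u(t)|_2\lesssim t^{-\frac{\alpha d}{d+4}},
\end{equation}
and they asked whether this rate is optimal and how it could be improved. The proof of (\ref{old}) builds on the work of Vergara and Zacher \cite{VZ} on bounded domains. It uses Nash's inequality and an $L_1$-bound, and so it is confined to scalar equations. Energy methods for time-fractional equations have recently been taken up again by Ignat \cite{Ig}. We are not aware of a decay estimate for general systems (\ref{sys}) in $\iR^d$. For $\alpha=1$, Nash's theory is known to fail for systems in every dimension, see \cite{DG}, \cite{Mo}, \cite{AEK}.

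\smallbreak
{\bf Decay for systems.} Put
\[
\beta_*=\min\Big\{\frac{\alpha d}{4},\,\frac{\alpha}{2},\,1-\alpha\Big\}.
\]
We prove that under ($\mathcal H$), for every $\beta<\beta_*$,
\begin{equation} \label{decay}
|u(t)|_2\le C\big(|u_0|_1+|u_0|_2\big)(1+t)^{-\beta},\quad\mbox{a.a.}\;t>0.
\end{equation}
Apart from borderline cases, $\beta=\beta_*$ is allowed (Theorem \ref{thmdecay}). The constant does not depend on the size of $A$. Conversely, for every $\beta>\beta_*$ there is a bounded symmetric $A$ for which (\ref{decay}) fails (Theorem \ref{thmsharp}). This settles the question of \cite{KSVZ} for systems, for all $d$ and $\alpha$.

The rate stops growing at $d=2$, whereas for the Laplacian it grows up to $d=4$. It is also not monotone in $\alpha$. It is largest at the {\em critical order}
\[
\alpha_{crit}=\tfrac45\quad(d=1),\qquad \alpha_{crit}=\tfrac23\quad(d\ge2),
\]
and tends to zero as $\alpha\to1$. If $d\le3$ and $\alpha<\frac{d+4}{2d+4}$, then (\ref{decay}) improves (\ref{old}) even for scalar equations. If $d\ge5$ or $\alpha>\frac{d+4}{2d+4}$, then (\ref{old}) is false for systems.

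\smallbreak
{\bf The Navier--Stokes equations.} Let $d\ge2$ and $\kappa=(d+2)/2$. The energy is invariant under the scaling of (\ref{NS}) when $m(\xi)=|\xi|^\kappa$, that is, when $L=(-\Delta)^{5/4}$ if $d=3$. For $\alpha=1$, global regularity in this case goes back to Lions \cite{Li}. For $m(\xi)=|\xi|^\kappa/G(|\xi|)$ it was proved by Tao \cite{Tao} if $\int^\infty ds/(sG(s)^2)=\infty$, and by Barbato, Morandin and Romito \cite{BMR}, on the torus, if $\int^\infty ds/(sG(s))=\infty$. The latter condition admits $G=\log$ but no higher power of the logarithm. For $\alpha<1$, mild solutions were constructed by de Carvalho-Neto and Planas \cite{CP}. The large data results of Allouba \cite{Al} concern a different model, in which the convection term carries a fractional integral.

We show in Theorem \ref{thmNS} that there is $\delta=\delta(\alpha)>0$ such that (\ref{NS}) is globally regular for all smooth data whenever
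\begin{equation} \label{msymbol}
m(\xi)\ge c\,|\xi|^{\kappa}\exp\big(-\delta(\log|\xi|)^{1/3}\big),\quad|\xi|\ge1,
\end{equation}
for some $c>0$. In particular every power of the logarithm is admissible. For $m(\xi)=|\xi|^{\kappa-\eps}$ we obtain global regularity for data whose scale-invariant norm is as large as $\exp(c/\sqrt\eps)$. For $\alpha=1$, Colombo and Haffter \cite{CH} proved regularity for $\eps$ sufficiently small in terms of the data.

\smallbreak
{\bf The mechanism.} The fundamental identity for $\partial_t^\alpha$ contains a nonnegative remainder. This term is familiar from the De Giorgi theory in \cite{Za13}, \cite{ACV}. Here we use it in frequency space. Energy must enter the high frequencies quickly, or else it is dissipated there. If the possible rate of transfer is $K$ times the rate of dissipation, the change takes place within about $\log K$ dyadic time scales. As in the Courant--Lebesgue lemma, the remainder then absorbs a fraction $c/\log K$ of the energy (Lemma \ref{loss}). For $\alpha=1$ the corresponding fraction is only $c/K$. The same lemma shows that systems with ellipticity ratio $K$ propagate Besov regularity of order $c/(\log K)^2$ (Theorem \ref{thmbesov}).

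We make no claim about regularity for (\ref{NS}) with $L=-\Delta$ and $d\ge3$; see \cite{LR} for the recent blow-up results when $\alpha=1$. We do not show that the exponent $1/3$ in (\ref{msymbol}) is optimal. Our optimality statement for (\ref{decay}) concerns systems and does not exclude better rates for $N=1$.

\medbreak
\noindent Section 2 collects the facts on $\partial_t^\alpha$ that we need. The decay estimate is proved in Section 3 and its optimality in Section 4. Section 5 contains the estimate for the loss of energy, which is applied to (\ref{NS}) in Section 6. The last two sections do not depend on Sections 3 and 4.

\section{Preliminaries}
We write $k=g_{1-\alpha}$. If $f$ is integrable on $(0,T)$ and $C^1$ near $t$, then
\begin{equation} \label{marchaud}
\partial_t^\alpha f(t)=k(t)f(t)+\int_0^t\big(f(t)-f(s)\big)[-\dot k(t-s)]\,ds.
\end{equation}
Let $H$ be a separable real Hilbert space. We call $v:[0,T]\to H$ {\em regular} if $v=v(0)+g_\alpha\ast h$ with $h\in L_\infty((0,T);H)$. We then write $Dv=h=\partial_t^\alpha(v-v(0))$. A regular function is H\"older continuous with exponent $\alpha$. For $t<0$ we always set $v(t)=v(0)$ and $Dv(t)=0$. The function
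\[
\cR[v](t)=\int_{-\infty}^t|v(t)-v(s)|^2\,[-\dot k(t-s)]\,ds
\]
is bounded and vanishes for $t\le0$.

Part (i) of the next lemma is the quadratic case of the fundamental identity, cf.\ \cite[Lemma 6.1]{KSVZ}. Part (ii) is a ground state transform with respect to the solution $t^{\alpha-1}$ of $\partial_t^\alpha f=0$.
\begin{lemma} \label{FI}
Let $v$ be regular. Then

(i) $|v|^2$ is regular and $D|v|^2+\cR[v]=2(Dv|v)$;

(ii) for all $t\in(0,T]$,
\[
t^{1-\alpha}|v(t)|^2\le2\int_0^t g_\alpha(t-s)\,s^{1-\alpha}\big(Dv(s)+k(s)v(0)\,\big|\,v(s)\big)\,ds.
\]
\end{lemma}
{\em Proof.} Suppose first that $h\in C_0^\infty((0,T);H)$, so that $v$ is smooth. Then (i) follows from (\ref{marchaud}) and $2(a-b|a)=|a|^2-|b|^2+|a-b|^2$. For (ii), fix $t$ and put $a=t^{1-\alpha}v(t)$. The function
\[
f(s)=s^{1-\alpha}|v(s)-s^{\alpha-1}a|^2=s^{1-\alpha}|v(s)|^2-2(v(s)|a)+s^{\alpha-1}|a|^2
\]
is nonnegative and vanishes at $t$. Hence $\partial_t^\alpha f(t)\le0$ by (\ref{marchaud}), that is,
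\[
\partial_t^\alpha\big(t^{1-\alpha}|v|^2\big)\le2t^{1-\alpha}\big(Dv+kv(0)\,|\,v\big).
\]
Convolution with $g_\alpha$ gives (ii).

In general we approximate $h$ boundedly and almost everywhere by such functions. The corresponding $v$ converge uniformly, with uniformly bounded $C^\alpha$-norms. By dominated convergence, (ii) and the identity $|v|^2=|v(0)|^2+g_\alpha\ast(2(h|v)-\cR[v])$ pass to the limit. \hfill$\square$

\medskip
The following mean value formula is an analytic form of the generalized arcsine law.
\begin{lemma} \label{MV}
For $\sigma>r>0$ let
\[
p_r(\sigma)=\frac{\sin\pi\alpha}{\pi}\,\frac{r^\alpha}{\sigma(\sigma-r)^\alpha}.
\]
Then $\int_r^\infty p_r\,d\sigma=1$, and every real-valued regular function $y$ satisfies
\[
y(t)=\int_r^\infty p_r(\sigma)y(t-\sigma)\,d\sigma+\int_0^r g_\alpha(\sigma)Dy(t-\sigma)\,d\sigma,\quad t\in[0,T].
\]
In particular, if $Dy+ay\le b$ with constants $a>0$ and $b$, then $y\le\max\{y(0),b/a\}$.
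\end{lemma}
{\em Proof.} The first claim is Euler's integral $\int_0^\infty x^{-\alpha}(1+x)^{-1}dx=\pi/\sin\pi\alpha$. For $\rho>r$, the substitution $x=\frac{\rho(\sigma-r)}{r(\rho-\sigma)}$ turns the same integral into
\[
\int_r^\rho p_r(\sigma)g_\alpha(\rho-\sigma)\,d\sigma=g_\alpha(\rho).
\]
Inserting $y(t-\sigma)=y(0)+\int_\sigma^\infty g_\alpha(\rho-\sigma)Dy(t-\rho)\,d\rho$ and using Fubini's theorem we obtain the formula.

Suppose that $y$ has a maximum larger than $y(0)$ and $b/a$ at $t$. Then $Dy<0$ a.e.\ near $t$, and the formula with small $r$ gives a contradiction. \hfill$\square$

\medskip
For $v\in L_2(\iR^d)$ and $\Lambda>0$ let $v_{\le\Lambda}$ and $v_{>\Lambda}$ be the parts of $v$ with frequencies $|\xi|\le\Lambda$ and $|\xi|>\Lambda$.

A {\em weak solution} of (\ref{sys}) is a function $u\in L_{2,loc}([0,\infty);H^1_2(\iR^d;\iR^N))$ such that $u=u_0+g_\alpha\ast\Div(A\nabla u)$. Under ($\mathcal H$) there is exactly one for each $u_0\in L_2$, see \cite{Za09}. For $\ell\in\iN$ let $u^\ell$ solve
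\begin{equation} \label{galerkin}
u^\ell=(u_0)_{\le\ell}+g_\alpha\ast\big(\Div(A\nabla u^\ell)\big)_{\le\ell}.
\end{equation}
This is a linear Volterra equation with bounded operators on the space of $L_2$-functions with frequencies $|\xi|\le\ell$. So $u^\ell$ exists and is regular on each $[0,T]$. Moreover,
\begin{equation} \label{energy}
(Du^\ell|u^\ell)+\nu|\nabla u^\ell|_2^2\le0,\quad\mbox{a.a.}\;t>0.
\end{equation}
By Lemma \ref{FI}(i), $|u^\ell|_2^2+2\nu\,g_\alpha\ast|\nabla u^\ell|_2^2\le|u_0|_2^2$. Every weak limit point of $(u^\ell)$ in $L_2((0,T);H^1_2)$ is a weak solution, so $u^\ell\rightharpoonup u$. By weak lower semicontinuity it is enough to prove our estimates for $u^\ell$, uniformly in $\ell$.

\section{Decay estimates for systems}
The next result uses nothing but the energy inequality.
\begin{prop} \label{propdecay}
Let $u:[0,T]\to L_2$ be regular, with values in $H^1_2$, and let $(Du|u)+\nu|\nabla u|_2^2\le0$ a.e. Suppose that $s\in(0,1]$, $|u(0)|_2\le1$ and
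\begin{equation} \label{dual}
|(u(0)|v)|\le|v|_2^{1-s}|\nabla v|_2^s\quad\mbox{for all}\;v\in H^1_2.
\end{equation}
If $\alpha s/2\ne1-\alpha$, then
\[
|u(t)|_2\le C(\alpha,s,\nu)(1+t)^{-\beta},\quad t\in[0,T],\qquad \beta=\min\{\alpha s/2,1-\alpha\}.
\]
\end{prop}
{\em Proof.} Lemma \ref{FI}(i) gives $|u|_2\le1$. Put
\[
f=2\big(Du+ku(0)\,|\,u\big),\qquad X=\max_{t\in[0,T]}(1+t)^\beta|u(t)|_2,\qquad\vartheta=\frac{2(1-s)}{2-s}<1.
\]
Then $f\le2k$. By (\ref{dual}) and Young's inequality we also have
\[
f\le2k|u|_2^{1-s}|\nabla u|_2^s-2\nu|\nabla u|_2^2\le Ck^{\frac2{2-s}}|u|_2^{\vartheta}.
\]
Thus $t^{1-\alpha}f(t)\le Ct^{1-2\alpha}$ for $t\le1$, and $t^{1-\alpha}f(t)\le CX^\vartheta t^{p-1}$ for $t\ge1$, where
\[
p=2-\alpha-\frac{2\alpha+2\beta(1-s)}{2-s}.
\]
If $\beta=\alpha s/2$, then $p=2(1-\alpha-\beta)>0$. If $\beta=1-\alpha$, then $(2-s)p=2-2\alpha-\alpha s<0$. In both cases Lemma \ref{FI}(ii) yields, for $t\ge2$,
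\[
|u(t)|_2^2\le C(1+X^\vartheta)\,t^{2\alpha-2+\max\{p,0\}}=C(1+X^\vartheta)\,t^{-2\beta}.
\]
Hence $X^2\le C(1+X^\vartheta)$, which bounds $X$. \hfill$\square$

\begin{theorem} \label{thmdecay}
Let $d,N\in\iN$ and $u_0\in L_1\cap L_2$, and assume ($\mathcal H$). Then the weak solution of (\ref{sys}) satisfies (\ref{decay}) for every $\beta<\beta_*$, with $C=C(\alpha,\beta,d,\nu)$. One may take $\beta=\beta_*$, unless $\alpha=\alpha_{crit}$, or $d=2$ and $\alpha<\alpha_{crit}$.
\end{theorem}
{\em Proof.} We use the Gagliardo--Nirenberg inequality $|v|_q\le C|v|_2^{1-s}|\nabla v|_2^s$, where $\frac1q=\frac12-\frac sd$. It holds for $0<s\le\frac12$ if $d=1$, for $0<s<1$ if $d=2$, and for $0<s\le1$ if $d\ge3$. Also $|u_0|_{q'}\le|u_0|_1+|u_0|_2$. So after division by $C(|u_0|_1+|u_0|_2)$, the functions $u^\ell$ satisfy the assumptions of Proposition \ref{propdecay} for all these $s$, by (\ref{energy}). It remains to choose $s$ and to let $\ell\to\infty$. \hfill$\square$

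\begin{remark}
{\em Proposition \ref{propdecay} does not use linearity. It applies equally to the Galerkin approximations of (\ref{NS}) with $L=-\Delta$, in any dimension, and hence to their weak limits.}
\end{remark}

\section{Optimality of the decay rate}
\begin{theorem} \label{thmsharp}
Let $d\in\iN$, $\alpha\in(0,1)$ and $\beta>\beta_*$. There are $N\le3d$, a symmetric $A\in L_\infty(\iR_+\times\iR^d)$ satisfying ($\mathcal H$), and $u_0\in L_1\cap L_2$ such that $t^\beta|u(t)|_2$ is not essentially bounded.
\end{theorem}
As is customary in counterexamples for systems (cf.\ \cite{DG}, \cite{Mo}), we first construct the solution and its flux, and then read off the coefficients.
\begin{lemma} \label{matrix}
Let $\Sigma$ and $\zeta$ be measurable $\iR^{N\times d}$-valued functions such that, for some $\nu>0$,
\begin{equation} \label{cone}
(\Sigma|\zeta)\ge2\nu\big(|\Sigma|^2+|\zeta|^2\big)\quad\mbox{a.e.}
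\end{equation}
Then $\Sigma=A\zeta$ with a bounded, measurable, symmetric $A\ge\nu I$.
\end{lemma}
{\em Proof.} The function $\eta=\Sigma-\nu\zeta$ satisfies $(\eta|\zeta)\ge\nu(|\Sigma|^2+|\zeta|^2)$. Take $A=\nu I+\eta\otimes\eta/(\eta|\zeta)$ where $\zeta\ne0$, and $A=\nu I$ elsewhere. \hfill$\square$

\medskip
For $d\ge2$, $y\in\iR^d\setminus\{0\}$, $r=|y|$, $\omega=y/r$ and a function $b(r)$ we put
\[
B[b]=b\,\omega\otimes\omega+\Big(b+\frac{rb'}{d-1}\Big)(I-\omega\otimes\omega).
\]
A direct computation shows that for every function $\psi(r)$,
\begin{equation} \label{radial}
\Div B[b]=0,\qquad\big(B[b]\,\big|\,\nabla(\psi\omega)\big)=r^{1-d}\big(r^{d-1}b\psi\big)',\qquad y\ne0.
\end{equation}

\subsection{The case $\alpha\le\alpha_{crit}$}
If $d\le2$, then $\beta_*=\alpha d/4$ and the Laplacian is an example, by the lower bound in \cite[Theorem 4.1]{KSVZ}.

Let $d\ge3$, so that $\beta_*=\alpha/2$. We may assume that $\beta=\alpha\gamma$ with $\gamma\in(\frac12,1)$. We use a time-independent system of De Giorgi's type. Fix $\eps\in(0,2\gamma-1)$ and put $a=\frac d2-1+\eps$. By (\ref{radial}), the fields $\Sigma=B[-r^{-a-1}]$ and $\zeta=\nabla(r^{-a}\omega)$ satisfy $(\Sigma|\zeta)=2\eps r^{-2a-2}$. Hence (\ref{cone}) holds, and Lemma \ref{matrix} gives coefficients $A$ that are smooth away from the origin. Let $V$ be smooth, zero near the origin, and equal to $r^{-a}\omega$ for $r\ge1$. Then $V\in\dot H^1_2$, and
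\[
u_0:=-\Div(A\nabla V)\in C_0^\infty,\qquad|V|_{L_2(B_R)}\ge cR^{1-\eps}\quad(R\ge2).
\]
The operator $\mathcal A=-\Div(A\nabla\cdot)$ is self-adjoint, nonnegative and injective on $L_2$. The solution is $u(t)=E_\alpha(-t^\alpha\mathcal A)u_0$, and the Mittag-Leffler function satisfies $E_\alpha(-x)\ge(1+\Gamma(1-\alpha)x)^{-1}$ for $x\ge0$, see \cite[Remark 3.1]{KSVZ}.

Suppose that $|u(t)|_2\le Ct^{-\alpha\gamma}$. Then the spectral pieces $f_j=\chi_{(2^{j-1},2^j]}(\mathcal A)u_0$, $j\in\mathbb Z$, satisfy $|f_j|_2\le C\min\{1,2^{j\gamma}\}$. For $V_j=\mathcal A^{-1}f_j$ we get
\[
|V_j|_2\le C2^{j(\gamma-1)},\qquad|\nabla V_j|_2\le C2^{-j/2}\min\{1,2^{j\gamma}\}.
\]
So $\sum_jV_j$ converges in $\dot H^1_2$. The sum solves the same elliptic system as $V$ and therefore equals $V$. By Sobolev's inequality,
\[
|V|_{L_2(B_R)}\le\sum_j\min\big\{|V_j|_2,\,CR|\nabla V_j|_2\big\}\le CR^{2-2\gamma}.
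\]
Since $2-2\gamma<1-\eps$, this is a contradiction for large $R$. \hfill$\square$

\subsection{The case $\alpha>\alpha_{crit}$}
Now $\beta_*=1-\alpha$. It suffices to construct, for any $\beta$ with $1-\alpha<\beta<\min\{\alpha d/4,\alpha/2\}$, a solution with $|u(t)|_2\ge(1+t)^{-\beta}$.

\smallskip
{\bf 1. Self-similar functions.} Put $q=\beta+\alpha(d-2)/4$. If $d\ge2$, choose $\lambda\in(2q/\alpha,d/2)$. If $d=1$, let $\lambda=0$. In both cases $\gamma:=\alpha\lambda/2-q>0$. We use the variables
\[
\tau=1+t,\qquad y=\tau^{-\alpha/2}x,\qquad r=|y|.
\]
Let $G$ be radial and $C^1$ away from the origin, with
\begin{equation} \label{class}
|G|+r|G'|\le Cr^{-\lambda}.
\end{equation}
For $s>0$ and $\theta\in[0,1]$ define
\[
G_s(y)=s^{-q}G(s^{-\alpha/2}y),\qquad\cD_\theta G=\int_\theta^1k(1-s)\,\partial_sG_s\,ds.
\]
Since $|\partial_sG_s|\le Cs^{\gamma-1}r^{-\lambda}$, we have
\begin{equation} \label{Dbounds}
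|\cD_\theta G|\le Cr^{-\lambda},\qquad|\cD_\theta G-\cD_0G|\le C\theta^\gamma r^{-\lambda}.
\end{equation}
If $G$ vanishes for $r\ge1$, so does $\cD_\theta G$. A change of variables gives
\begin{equation} \label{scaling}
\partial_t^\alpha(G_\tau-G)(x)=\tau^{-q-\alpha}(\cD_{1/\tau}G)(y),\qquad\nabla^2G_\tau(x)=\tau^{-q-\alpha}(\nabla^2G)(y).
\end{equation}

\smallskip
{\bf 2. A profile that releases energy.} We claim that there is a smooth radial $P$, supported in an annulus $\{r_0<r<1\}$ with $r_0>0$, such that $|\nabla P|_2=1$ and
\begin{equation} \label{release}
\int_{\iR^d}\cD_0P\,\Delta P\,dy>0.
\end{equation}
For any normalized smooth $P$ supported in an annulus, the function $\varphi(s)=(\nabla P_s|\nabla P)$ is smooth and vanishes near $s=0$. The integral in (\ref{release}) thus equals $-\partial_s^\alpha\varphi(1)$. We have $\nabla P_s=s^{-\beta}U_s\nabla P$, where $U_sv=s^{-\alpha d/4}v(s^{-\alpha/2}\cdot)$ is unitary on $L_2$. Hence
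\[
\varphi(s)=s^{-\beta}\big(1-\tfrac12|U_s\nabla P-\nabla P|_2^2\big),
\]
and (\ref{marchaud}) gives
\[
\partial_s^\alpha\varphi(1)=\frac{\Gamma(1-\beta)}{\Gamma(1-\beta-\alpha)}+\frac12\int_0^1s^{-\beta}|U_s\nabla P-\nabla P|_2^2\,[-\dot k(1-s)]\,ds.
\]
The first term is negative, because $-1<1-\beta-\alpha<0$. Since $|U_sv-v|_2\le|\log s|\,|(y\cdot\nabla+\frac d2)v|_2$, the second term is at most $C|(y\cdot\nabla+\frac d2)\nabla P|_2^2$.

Take for $P$ a multiple of $r^{1-d/2}\eta(W^{-1}\log r)$, where $0\ne\eta\in C_0^\infty((-2,-1))$. Then $P'$ is a multiple of $r^{-d/2}\eta_1(W^{-1}\log r)$ with $\eta_1=(1-\frac d2)\eta+W^{-1}\eta'$, and
\[
\big|(y\cdot\nabla+\tfrac d2)\nabla P\big|_2=\frac{|\eta_1'|_2}{W|\eta_1|_2}\to0\quad\mbox{as}\;W\to\infty.
\]
So (\ref{release}) holds for large $W$.

\smallskip
{\bf 3. Redistribution of the energy.} By (\ref{release}) there is $\mu>0$ such that $E=\mu r^{-2\lambda}\chi_{\{r<1\}}$ has the same integral as $\cD_0P\,\Delta P$. Define the radial function $Q$ by $Q=0$ for $r\ge1$ and
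\[
Q'(r)=r^{\lambda+1-d}\int_0^r\big(E-\cD_0P\,\Delta P\big)(\rho)\,\rho^{d-1}\,d\rho,\quad0<r\le1.
\]
Then $Q'(1)=0$, and $Q'$ is a multiple of $r^{1-\lambda}$ near the origin. So $Q$ satisfies (\ref{class}), $|\nabla^2Q|\le Cr^{-\lambda}$, and $\nabla Q\in H^1_2$. By construction,
\begin{equation} \label{Qeq}
\cD_0P\,\Delta P+r^{1-d}\big(r^{d-1-\lambda}Q'\big)'=E.
\end{equation}

\smallskip
{\bf 4. The solution for $d\ge2$.} Let $b$ be smooth on $(0,\infty)$, with $b=r^{-\lambda}$ for $r\le1$ and $b=0$ for $r\ge2$. As $\lambda<d/2\le d-1$, the field $B[b]$ lies in $L_2$ and is divergence free on all of $\iR^d$. Let $f\in C_0^\infty(B_1)$ be radial and nonincreasing, with $0\le f\le1$ and $f\ne0$. For $\eps,M>0$ let $z$ solve
\[
\partial_t^\alpha(z-z_0)-\Delta z=h:=\eps\tau^{-q-\alpha}f(y),\qquad z_0=Me^{-|x|^2}.
\]
We define $u=(u^1,u^2,u^3)$ and $\Sigma=(\Sigma^1,\Sigma^2,\Sigma^3)$ by
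\begin{align*}
u^1&=\nabla P_\tau,&\Sigma^1&=\partial_t^\alpha(P_\tau-P)\,I,\\
u^2&=\eps\nabla Q_\tau,&\Sigma^2&=\eps\,\partial_t^\alpha(Q_\tau-Q)\,I+\eps^{-1}\tau^{-q-\alpha}B[b](y),\\
u^3&=\nabla z,&\Sigma^3&=\nabla^2z+hI.
\end{align*}
Then $u$, $\nabla u$ and $\Sigma$ are bounded in $L_2$ on bounded time intervals, $u_0:=u(0)\in L_1\cap L_2$, and $u=u_0+g_\alpha\ast\Div\Sigma$. Moreover $|u^1(t)|_2=\tau^{-\beta}$. By Lemma \ref{matrix} it remains to check (\ref{cone}) with $\zeta=\nabla u$.

Put $X=\tau^{q+\alpha}\nabla^2z$. By (\ref{radial}), (\ref{scaling}) and (\ref{Qeq}),
\[
\tau^{2(q+\alpha)}(\Sigma|\nabla u)=E+(\cD_{1/\tau}P-\cD_0P)\Delta P+\eps^2\cD_{1/\tau}Q\,\Delta Q+|X|^2+\eps f\tr X.
\]
In view of (\ref{Dbounds}) we can fix $\eps$, independently of $M$, so that
\begin{equation} \label{lower}
\tau^{2(q+\alpha)}(\Sigma|\nabla u)\ge\tfrac12E+\tfrac12|X|^2-C_1\tau^{-\gamma}\chi_{\{r_0<r<1\}}.
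\end{equation}
Choose $T_0\ge3$ with $C_1T_0^{-\gamma}\le\mu/4$.

To bound $X$ from below we use the subordination formula
\begin{equation} \label{subord}
z(t)=\int_0^\infty\Phi_\alpha(\sigma)\Big(e^{\sigma t^\alpha\Delta}z_0+\alpha\sigma\int_0^t(t-t')^{\alpha-1}e^{\sigma(t-t')^\alpha\Delta}h(t')\,dt'\Big)\,d\sigma,
\end{equation}
where $\Phi_\alpha>0$ is the Wright density, with Laplace transform $E_\alpha(-\,\cdot)$, see \cite{GLM}. By reflection, the heat semigroup maps a nonzero, integrable, radially nonincreasing function to one with strictly negative radial derivative for $x\ne0$. So all contributions to $\partial_{|x|}z$ in (\ref{subord}) are negative. Further, $|\nabla^2z|\ge|\partial_{|x|}z|/|x|$, because $d\ge2$.

For $t\ge T_0$, keep only the part of the second term with $\sigma\in[1,2]$ and $1+t'\in[\tau/4,\tau/2]$. By scaling it is $\tau^{-q}$ times a fixed function of $y$. Therefore $|X|\ge c>0$ for $t\ge T_0$ and $1\le r\le2$. For $t\le T_0$, keep only the first term. By compactness we can choose $M$ so large that $|X|^2\ge4C_1$ for $t\le T_0$ and $r_0\le r\le2$. Now (\ref{lower}) yields, for all $t>0$,
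\[
\tau^{2(q+\alpha)}(\Sigma|\nabla u)\ge\tfrac14\big(E+|X|^2\big)\ge c\big(r^{-2\lambda}\chi_{\{r<2\}}+|X|^2\big).
\]
The right-hand side dominates a multiple of $\tau^{2(q+\alpha)}(|\Sigma|^2+|\nabla u|^2)$. This proves (\ref{cone}).

\smallskip
{\bf 5. The solution for $d=1$.} Here $q<0$ and $q+\alpha<1$. We replace $B[b]$ by the flux of a solution with a very large diffusivity $R^2$.

Let $\Psi$ be the Wright function for which $t^{-q}\Psi(xt^{-\alpha/2})$, $x>0$, has a Laplace transform proportional to $p^{q-1}\exp(-xp^{\alpha/2})$, see \cite{GLM}. It is smooth on $[0,\infty)$ and decreases rapidly together with its derivatives. The function $t^{-q}\Psi(xt^{-\alpha/2})$ solves $\partial_t^\alpha v=v_{xx}$ for $x>0$. We normalize $\Psi(0)=\Gamma(1-q-\alpha)/\Gamma(1-q)$, so that $\cD_0$ maps the constant $\Psi(0)$ to $1$. Let $\phi$ be smooth, zero near $0$, and equal to $1$ on $[1,\infty)$. For $R\ge1$ put
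\[
G=\Psi(0)+\phi(r)\big(\Psi(r/R)-\Psi(0)\big),\qquad z(t,x)=\int_{(t-1)_+}^tG_s(x)\,ds.
\]
Then (\ref{class}) holds uniformly in $R$, and $|G''|\le C/R$. By dominated convergence, $\cD_0G\to1$ uniformly on $\{r\le2\}$ as $R\to\infty$. We have
\[
\partial_t^\alpha z=\int_{(t-1)_+}^ts^{-q-\alpha}(\cD_0G)(s^{-\alpha/2}x)\,ds,\qquad
z_{xx}=\int_{(t-1)_+}^ts^{-q-\alpha}G''(s^{-\alpha/2}x)\,ds.
\]
On bounded time intervals these functions and $z_x$ are bounded in $L_2\cap L_\infty$. For $r>1$ we have $\partial_t^\alpha z=R^2z_{xx}$. Given $\eps>0$, we can choose $R$ and $T_0$ such that $T_0^{-\gamma}\le\eps$ and
\[
|\tau^{q+\alpha}\partial_t^\alpha z-1|+\tau^{q+\alpha}|z_{xx}|\le\eps^3,\quad t\ge T_0,\;r<1.
\]

Take $u^1,\Sigma^1$ as before, and
\[
u^2=\partial_x\big(\eps Q_\tau+\eps^{-1}z\big),\qquad\Sigma^2=\partial_t^\alpha\big(\eps(Q_\tau-Q)+\eps^{-1}z\big).
\]
Let $u^3$ be the $\iR^2$-valued solution of (\ref{sys}) with $A=I$ and datum $M(e^{-x^2},e^{-(x-1)^2})$, and put $\Sigma^3=u^3_x$. By (\ref{subord}) with $h=0$, $u^3_x$ vanishes nowhere. Again $u=u_0+g_\alpha\ast\Sigma_x$.

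For $r>1$, (\ref{cone}) holds because $\Sigma^1=u^1_x=0$ and $\Sigma^2=R^2u^2_x$. For $r<1$ the functions $\tau^{q+\alpha}\Sigma^i$ and $\tau^{q+\alpha}u^i_x$, $i=1,2$, are bounded. If in addition $t\ge T_0$, then (\ref{Dbounds}) and (\ref{Qeq}) give
\[
\tau^{2(q+\alpha)}\big(\Sigma^1u^1_x+\Sigma^2u^2_x\big)=\cD_0P\,P''+Q''+O(\eps)\ge\mu/2
\]
for small $\eps$, which implies (\ref{cone}). On the remaining compact set $\{t\le T_0,\,r\le1\}$ we obtain (\ref{cone}) by taking $M$ large. This completes the proof of Theorem \ref{thmsharp}. \hfill$\square$

\section{Loss of energy on the way to high frequencies}
In the following lemma, $v$ should be thought of as the part of a solution above some frequency, and $w$ as the part above a much higher one.
\begin{lemma} \label{loss}
There is $c_0=c_0(\alpha)\in(0,\frac12]$ with the following property. Let $v,w:[0,T]\to H$ be regular with $|w|\le|v|$. Suppose that, with constants $a>0$ and $F,F'\ge0$,
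\begin{equation} \label{losshyp}
D|v|^2+\cR[w]+a|w|^2\le F,\qquad D|w|^2\le F'\qquad\mbox{a.e.\ in}\;(0,T).
\end{equation}
Then for every integer $n\ge1$,
\[
\max_{[0,T]}|w|^2\le\Big(1-\frac{c_0}{n}\Big)\Big(\max_{[0,T]}|v|^2+|w(0)|^2+\frac{F+2^{-\alpha n}F'}{a}\Big).
\]
\end{lemma}
{\em Proof.} All constants depend only on $\alpha$. Let $V=\max|v|^2$ and $W=\max|w|^2$, and fix $t$ with $|w(t)|^2=W$. For $j\ge0$ put
\[
r_j=2^{-j}a^{-1/\alpha},\qquad I_j=[t-r_j,t-r_{j+1}],\qquad b_j=\Big(\frac1{|I_j|}\int_{I_j}|w|^2\,ds\Big)^{1/2}.
\]
We use twice that $\int_0^rg_\alpha\le2r^\alpha$.

\smallskip
{\bf 1. The available dissipation.} The first inequality in (\ref{losshyp}) holds on all of $(-\infty,T)$ if $F$ is replaced by $F+a|w(0)|^2$. Apply Lemma \ref{MV} to $|v|^2$ with $r=r_0$. Since $|v(t)|^2\ge W$, we get
\begin{equation} \label{budget}
\int_{t-r_0}^tg_\alpha(t-s)\big(\cR[w]+a|w|^2\big)(s)\,ds\le Y:=V-W+\frac{2F}a+2|w(0)|^2.
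\end{equation}
As $ar_0^\alpha=1$, this implies $b_0^2\le CY$.

\smallskip
{\bf 2. Passing through $n$ time scales.} For $s\in I_{j+1}$ and $s'\in I_j$ we have $g_\alpha(t-s)[-\dot k(s-s')]\ge cr_j^{-2}$. The triangle inequality in $L_2(I_{j+1}\times I_j;H)$ therefore gives
\[
(b_{j+1}-b_j)^2\le\frac1{|I_j||I_{j+1}|}\int_{I_{j+1}}\int_{I_j}|w(s)-w(s')|^2\,ds'ds\le C\int_{I_{j+1}}g_\alpha(t-s)\cR[w](s)\,ds.
\]
By (\ref{budget}), $b_0^2+\sum_j(b_{j+1}-b_j)^2\le CY$. The Cauchy--Schwarz inequality yields $b_n^2\le CnY$.

\smallskip
{\bf 3. The last time scale.} Apply Lemma \ref{MV} to $|w|^2$ with $r=r_{n+1}$. This gives
\[
\int_r^\infty p_r(\sigma)\big(W-|w(t-\sigma)|^2\big)\,d\sigma\le2r^\alpha F'.
\]
The integrand is nonnegative, and $p_r\ge c/r$ on $(r,2r)$. Hence $W-b_n^2\le C2^{-\alpha n}F'/a$.

Let $Z=V+|w(0)|^2+(F+2^{-\alpha n}F')/a$. As $V\ge W$, Steps 2 and 3 show that $W\le C_0n(Z-W)$ for some $C_0\ge1$. Thus $W\le\frac{C_0n}{1+C_0n}Z$, and we may take $c_0=1/(2C_0)$. \hfill$\square$

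\begin{remark}
{\em Let $F=0$, $w(0)=0$, $\max|v|=1$ and $K=F'/a\gg1$. Taking $n$ of order $\log K$, we find that at least the fraction $c/\log K$ of the energy is lost. For $\alpha=1$ the term $\cR[w]$ is absent. The functions $|w|^2=F't$ and $|v|^2=1-aF't^2/2$, considered until they meet, then lose less than $1/K$.}
\end{remark}

Now let $u:[0,T]\to L_2(\iR^d;\iR^N)$ be regular, with frequencies in a fixed ball. Let $L$ be a Fourier multiplier with an even, locally bounded symbol $m\ge0$. We put
\[
e(\Lambda)=\max_{t\in[0,T]}|u_{>\Lambda}(t)|_2^2,
\]
and we say that $u$ has {\em flux at most $F$} if, for every $\Lambda>0$,
\begin{equation} \label{flux}
2(Du|u_{>\Lambda})+(Lu|u_{>\Lambda})\le F(\Lambda)\quad\mbox{a.e.\ in}\;(0,T).
\end{equation}
Recursions for such tail energies are also the basis of \cite{BMR}.
\begin{corollary} \label{step}
Let $u$ have flux at most $F\ge0$. If $0<\Lambda<\Lambda'$, $0<a\le\inf_{|\xi|>\Lambda'}m(\xi)$ and $n\in\iN$, then
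\[
e(\Lambda')\le\Big(1-\frac{c_0}n\Big)\Big(e(\Lambda)+|u_{>\Lambda'}(0)|_2^2+\frac{F(\Lambda)+2^{-\alpha n}F(\Lambda')}a\Big).
\]
\end{corollary}
{\em Proof.} Take $v=u_{>\Lambda}$ and $w=u_{>\Lambda'}$. Then $\cR[v]\ge\cR[w]\ge0$ and $(Lu|v)\ge a|w|_2^2$. So (\ref{losshyp}) follows from (\ref{flux}) and Lemma \ref{FI}(i). \hfill$\square$

\medskip
For $s>0$ we use the Besov norm
\[
[v]_s=\sup_{\Lambda>0}\Lambda^s|v_{>\Lambda}|_2\le|(-\Delta)^{s/2}v|_2.
\]
If $s\le\frac12$, then
\begin{equation} \label{low}
|\nabla v_{\le\Lambda}|_2^2\le\int_0^\Lambda2\rho\,|v_{>\rho}|_2^2\,d\rho\le2[v]_s^2\Lambda^{2-2s}.
\end{equation}
\begin{prop} \label{propag}
There are $c_1,C_1>0$, depending only on $\alpha$, with the following property. Let $m(\xi)=|\xi|^\mu$ with $\mu\ge1$, let $K\ge2$, and let $0<s\le c_1/(\log K)^2$. Put $S=\max_{[0,T]}[u]_s^2$. If $u$ has flux at most $KS\Lambda^{\mu-2s}$, then
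\[
S\le C_1\log K\,[u(0)]_s^2.
\]
\end{prop}
{\em Proof.} Note that $S$ is finite, since the frequencies of $u$ are bounded. Choose $n\in\iN$ with $n\le C(\alpha)\log K$ and $2K2^{-\alpha n}\le c_0/(4n)$. For small $c_1$ we then have $2sn\le c_0/(4n)$. In particular $s\le\frac12$, which will be used later.

Apply Corollary \ref{step} with $\Lambda'=2^{\alpha n/\mu}\Lambda$ and $a=(\Lambda')^\mu$. Multiply by $(\Lambda')^{2s}\le e^{2sn}\Lambda^{2s}$ and take the supremum over $\Lambda$. This gives
\[
S\le\Big(1-\frac{c_0}n\Big)e^{2sn}\big(1+2K2^{-\alpha n}\big)S+[u(0)]_s^2\le e^{-c_0/(2n)}S+[u(0)]_s^2.
\]
Hence $S\le(4n/c_0)[u(0)]_s^2$. \hfill$\square$

\begin{theorem} \label{thmbesov}
Assume ($\mathcal H$) and $|A|\le K\nu$ a.e., where $K\ge2$. Let $u_0\in L_2$ and $0<s\le c_1/(3\log K)^2$. Then the weak solution of (\ref{sys}) satisfies
\[
[u(t)]_s^2\le3C_1\log K\,[u_0]_s^2,\quad\mbox{a.a.}\;t>0.
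\]
\end{theorem}
{\em Proof.} After rescaling time we may assume $\nu=1$. For $u=u^\ell$ from (\ref{galerkin}),
\[
2(Du|u_{>\Lambda})=-2(A\nabla u|\nabla u_{>\Lambda})\le-|\nabla u_{>\Lambda}|_2^2+K^2|\nabla u_{\le\Lambda}|_2^2.
\]
By (\ref{low}), Proposition \ref{propag} applies with $\mu=2$ and with $K^3\ge2K^2$ in place of $K$. Now let $\ell\to\infty$. \hfill$\square$

\section{The Navier--Stokes equations with supercritical dissipation}
Let $d\ge2$ and $\kappa=(d+2)/2$. The symbol $m\ge0$ is assumed to be measurable, even and bounded by a polynomial. Let $\mathbb P$ be the Helmholtz projection. By a {\em global smooth solution} of (\ref{NS}) we mean a divergence free function $u$ that belongs to $C([0,\infty);H^p_2)$ for all $p\in\iN$ and satisfies
\[
u=u_0-g_\alpha\ast\big(Lu+\mathbb P(u\cdot\nabla u)\big).
\]
\begin{theorem} \label{thmNS}
There are positive constants $\delta(\alpha)$, $c_2(\alpha)$ and $\eps_0(\alpha,d)$ such that the following holds. Let $u_0\in\bigcap_pH^p_2(\iR^d;\iR^d)$ be divergence free. Suppose that either

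(i) $m$ satisfies (\ref{msymbol}) for some $c>0$, or

(ii) $m(\xi)=|\xi|^{\kappa-\eps}$ with $0<\eps\le\eps_0$, and $[u_0]_\eps\le\exp(c_2/\sqrt\eps)$.

\noindent Then (\ref{NS}) has a unique global smooth solution, and $\sup_{t\ge0}|u(t)|_{H^p_2}<\infty$ for every $p$.
\end{theorem}
In case (i) there is no restriction on the size of $u_0$. In case (ii) the norm $[\,\cdot\,]_\eps$ is invariant under the scaling of the equation.

\medskip\noindent
{\em Proof.} {\bf 1. Approximation.} For $\ell\in\iN$ consider
\[
u^\ell=(u_0)_{\le\ell}-g_\alpha\ast\big(Lu^\ell+\mathbb P(u^\ell\cdot\nabla u^\ell)_{\le\ell}\big)
\]
in the space of divergence free $L_2$-fields with frequencies $|\xi|\le\ell$. There the nonlinearity is Lipschitz on bounded sets. Since $(Du^\ell|u^\ell)\le0$, Lemma \ref{FI}(i) gives $|u^\ell|_2\le|u_0|_2$. So $u^\ell$ exists for all time. In Steps 1--4 we write $u=u^\ell$ and work on an interval $[0,T]$. All constants are independent of $\ell$ and $T$.

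As $(u\cdot\nabla u_{>\Lambda}|u_{>\Lambda})=0$ and $(Lu|u_{>\Lambda})\ge0$, we have
\begin{equation} \label{NSflux}
2(Du|u_{>\Lambda})+(Lu|u_{>\Lambda})\le2\big|(u\cdot\nabla u_{\le\Lambda}|u_{>\Lambda})\big|.
\end{equation}

\smallskip
{\bf 2. Decay of the tails in case (i).} Put $\delta=\alpha c_0/12\le\frac1{24}$. By (\ref{NSflux}) and Bernstein's inequality, $u$ has flux at most $F(\Lambda)=C|u_0|_2^3\Lambda^\kappa$. For $j\ge1$ we apply Corollary \ref{step} with
\[
\Lambda=\Lambda_j:=e^{j^{3/2}},\quad\Lambda'=\Lambda_{j+1},\quad a=c\Lambda_{j+1}^\kappa e^{-\delta\sqrt{j+1}},\quad n=\Big\lceil\frac{3\sqrt j}{\alpha\log2}\Big\rceil\le\frac{6\sqrt j}\alpha.
\]
This $a$ is admissible, because the right-hand side of (\ref{msymbol}) increases for $|\xi|\ge e$. Since $\kappa\ge2$ and $(j+1)^{3/2}-j^{3/2}\ge\frac32\sqrt j$,
\[
F(\Lambda_j)/a\le Ce^{-2\sqrt j},\qquad2^{-\alpha n}F(\Lambda_{j+1})/a\le Ce^{-2\sqrt j}.
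\]
The term $|u_{>\Lambda_{j+1}}(0)|_2^2\le\Lambda_{j+1}^{-2}|\nabla u_0|_2^2$ obeys the same bound. Therefore
\[
e(\Lambda_{j+1})\le\Big(1-\frac{2\delta}{\sqrt j}\Big)e(\Lambda_j)+Ce^{-2\sqrt j}.
\]
Put $x_j=e^{4\delta\sqrt j}e(\Lambda_j)$. As $\sqrt{j+1}-\sqrt j\le1/(2\sqrt j)$, we get $x_{j+1}\le x_j+Ce^{-\sqrt j}$. So $(x_j)$ is bounded. Since $e(\Lambda)$ is nonincreasing, it follows that
\begin{equation} \label{tail1}
e(\Lambda)^{1/2}\le C\exp\big(-2\delta(\log\Lambda)^{1/3}\big),\quad\Lambda\ge1.
\end{equation}

\smallskip
{\bf 3. Decay of the tails in case (ii).} Let $\eps\le\frac14$ and $s\in\{\eps,2\eps\}$, and put $S_s=\max_{[0,T]}[u]_s^2$. Summing Bernstein's inequality over dyadic shells gives
\[
|u_{\le\Lambda}|_\infty+\Lambda^{-1}|\nabla u_{\le\Lambda}|_\infty\le C(d)[u]_\eps\Lambda^{d/2-\eps}.
\]
Together with (\ref{low}) this bounds the right-hand side of (\ref{NSflux}) by
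\[
2|\nabla u_{\le\Lambda}|_\infty|u_{>\Lambda}|_2^2+2|u_{\le\Lambda}|_\infty|\nabla u_{\le\Lambda}|_2|u_{>\Lambda}|_2\le C_dS_\eps^{1/2}S_s\Lambda^{\kappa-\eps-2s}.
\]
Define $K$ by $\log K=(c_1/(2\eps))^{1/2}$, and let $c_2=(c_1/8)^{1/2}$. The assumption then reads $[u_0]_\eps\le\sqrt K$. If $\eps_0$ is small, then $K\ge2$ and
\[
C_d\sqrt K\,\max\{1,(C_1\log K)^{1/2}\}\le K/2.
\]
As long as $T$ is such that $C_dS_\eps^{1/2}\le K$, Proposition \ref{propag} yields $S_s\le C_1\log K\,[u_0]_s^2$ for both values of $s$. The case $s=\eps$ then gives $C_dS_\eps^{1/2}\le K/2$. This inequality holds at $T=0$, and $S_\eps$ is continuous in $T$, so it holds for all $T$. The case $s=2\eps$ now gives
\begin{equation} \label{tail2}
e(\Lambda)^{1/2}\le C\Lambda^{-2\eps},\quad\Lambda\ge1.
\end{equation}

\smallskip
{\bf 4. Higher regularity.} Put $T_j=e(2^j)^{1/2}$ for $j\ge0$. In both cases there are positive sequences $(G_j)$ and $(t_j)$, independent of $\ell$ and $T$, such that
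\begin{gather*}
m(\xi)\ge2^{j\kappa}/G_j\;\;\mbox{for}\;2^j<|\xi|\le2^{j+1},\qquad G_{j+1}\le\tfrac32G_j,\\
T_j\le t_j,\qquad|u_0|_2\le t_0,\qquad\sum_jG_jt_j<\infty.
\end{gather*}
Indeed, take $G_j=C\exp(\delta(j\log2)^{1/3})$ in case (i) and $G_j=2^{\eps j}$ in case (ii), and use (\ref{tail1}) and (\ref{tail2}). As $d\ge2$, the numbers $\eta_j=\sum_{i=0}^j2^{(i-j)d/2}t_i$ also satisfy $\sum_jG_j\eta_j<\infty$.

For $j\ge1$ let $\Delta_jv=v_{>2^j}-v_{>2^{j+1}}$, and split $u$ at the frequency $\Lambda=2^{j-1}$. Since $\Delta_j(u_{\le\Lambda}\otimes u_{\le\Lambda})=0$, Bernstein's inequality gives
\[
|\Delta_j\Div(u\otimes u)|_2\le C2^j\big(|u_{\le\Lambda}|_\infty+2^{jd/2}|u_{>\Lambda}|_2\big)|u_{>\Lambda}|_2\le C2^{j\kappa}\eta_jT_{j-1}=:f_j.
\]
With $a_j=2^{j\kappa}/G_j$, Lemma \ref{FI}(i) and Young's inequality imply
\[
D|\Delta_ju|_2^2+a_j|\Delta_ju|_2^2\le f_j^2/a_j.
\]
By the last part of Lemma \ref{MV}, $|\Delta_ju|_2\le|\Delta_ju_0|_2+CG_j\eta_jT_{j-1}$. Summation over $j\ge J$ yields
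\[
T_J\le\sum_{j\ge J}|\Delta_ju_0|_2+C\Big(\sum_{j\ge J}G_j\eta_j\Big)T_{J-1}.
\]
Fix $p\in\iN$. The first sum is $O(2^{-pJ})$. The factor in front of $T_{J-1}$ is at most $2^{-p-1}$ for $J\ge J_p$, where $J_p$ is independent of $\ell$ and $T$. For these $J$,
\[
2^{pJ}T_J\le C_p+\tfrac12\,2^{p(J-1)}T_{J-1}.
\]
So $2^{pJ}T_J$ is bounded. As $p$ is arbitrary, $(u^\ell)$ is bounded in $L_\infty(\iR_+;H^p_2)$ for every $p$.

\smallskip
{\bf 5. Convergence and uniqueness.} By Step 4, $u^\ell$ solves (\ref{NS}) up to an error whose $L_2$-norm is $O(1/\ell)$, and $\nabla u^\ell$ is uniformly bounded. For $\ell'>\ell$ and $w=u^\ell-u^{\ell'}$, Lemma \ref{FI}(i) therefore gives
\[
|w|_2^2\le|w(0)|_2^2+Cg_\alpha\ast\big(|w|_2^2+\ell^{-2}\big).
\]
Iterating this inequality shows that $(u^\ell)$ is a Cauchy sequence in $C([0,T];L_2)$ for every $T$. By interpolation it converges in every $C([0,T];H^p_2)$. The limit is a global smooth solution with the asserted bounds. The same inequality, without the error terms, holds on $[0,T]$ for the difference of two smooth solutions and proves uniqueness. \hfill$\square$

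\begin{thebibliography}{99}
{\footnotesize
\bibitem{ACV} Allen, M.; Caffarelli, L.; Vasseur, A.: A parabolic problem with a fractional time derivative. Arch.\ Ration.\ Mech.\ Anal.\ {\bf 221} (2016), 603--630.
\bibitem{Al} Allouba, H.: Global solutions of time-fractional Navier--Stokes equations in three, four and five dimensions. arXiv:2612.47120.
\bibitem{AEK} Auscher, P.; Egert, M.; Kosmala, B.\ W.: Singular solutions to parabolic equations in one space dimension. arXiv:2609.17351.
\bibitem{BMR} Barbato, D.; Morandin, F.; Romito, M.: Global regularity for a slightly supercritical hyperdissipative Navier--Stokes system. Anal.\ PDE {\bf 7} (2014), 2009--2027.
\bibitem{CP} de Carvalho-Neto, P.\ M.; Planas, G.: Mild solutions to the time fractional Navier--Stokes equations in $\iR^N$. J.\ Differential Equations {\bf 259} (2015), 2948--2980.
\bibitem{CH} Colombo, M.; Haffter, S.: Global regularity for the hyperdissipative Navier--Stokes equation below the critical order. J.\ Differential Equations {\bf 275} (2021), 815--836.
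\bibitem{DG} De Giorgi, E.: Un esempio di estremali discontinue per un problema variazionale di tipo ellittico. Boll.\ Un.\ Mat.\ Ital.\ (4) {\bf 1} (1968), 135--137.
\bibitem{GLM} Gorenflo, R.; Luchko, Yu.; Mainardi, F.: Analytical properties and applications of the Wright function. Fract.\ Calc.\ Appl.\ Anal.\ {\bf 2} (1999), 383--414.
\bibitem{Ig} Ignat, L.\ I.: Energy methods and optimal decay for time-fractional equations. arXiv:2611.07185.
\bibitem{KSVZ} Kemppainen, J.; Siljander, J.; Vergara, V.; Zacher, R.: Decay estimates for time-fractional and other non-local in time subdiffusion equations in $\iR^d$. Math.\ Ann.\ {\bf 366} (2016), 941--979. Numbering as in arXiv:1403.1737.
\bibitem{LR} Lei, Z.; Ren, X.: A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing. arXiv:2611.41379.
\bibitem{Li} Lions, J.-L.: {\em Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, Paris, 1969.
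\bibitem{Mo} Mooney, C.: Finite time blowup for parabolic systems in two dimensions. Arch.\ Ration.\ Mech.\ Anal.\ {\bf 223} (2017), 1039--1055.
\bibitem{Tao} Tao, T.: Global regularity for a logarithmically supercritical hyperdissipative Navier--Stokes equation. Anal.\ PDE {\bf 2} (2009), 361--366.
\bibitem{VZ} Vergara, V.; Zacher, R.: Optimal decay estimates for time-fractional and other nonlocal subdiffusion equations via energy methods. SIAM J.\ Math.\ Anal.\ {\bf 47} (2015), 210--239.
\bibitem{Za09} Zacher, R.: Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces. Funkcial.\ Ekvac.\ {\bf 52} (2009), 1--18.
\bibitem{Za13} Zacher, R.: A De Giorgi--Nash type theorem for time fractional diffusion equations. Math.\ Ann.\ {\bf 356} (2013), 99--146.
}
\end{thebibliography}
\end{document}
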